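\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Ok}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Jt}{\tilde{\mathcal J}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Zreg}{Z_{\rm reg}}
\newcommand{\Zsing}{Z_{\rm sing}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Residue currents via a uniqueness principle]
{Residue currents on singular varieties via a uniqueness principle}
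\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32A27, 32C30}
\keywords{residue currents, structure forms, local duality, singular varieties}

\begin{abstract}
To any ideal $\J$ on a singular variety, L\"ark\"ang associated an explicit
intrinsic current with annihilator $\J$. We give a short proof of his theorem,
with no assumption of pure dimension, by showing that an Andersson-Wulcan current
is the only minimal pseudomeromorphic current in its cohomology class. The same
principle produces the structure form of the variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\not\equiv0$ be holomorphic near the origin in $\C^n$, and let $1/f$ be its
principal value current, \cite{HL}. A holomorphic function $g$ annihilates
$\dbar(1/f)$ exactly when $g/f$ is $\dbar$-closed, that is, when $f$ divides $g$.
One current thus decides membership in a principal ideal. Dickenstein and Sessa,
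\cite{DS}, and Passare, \cite{Pa}, proved that the Coleff-Herrera product,
\cite{CH}, does the same for a complete intersection. Arbitrary ideals on a manifold
were treated by Andersson and Wulcan in \cite{AW1}: a Hermitian resolution
$(E,\varphi)$ of $\Ok/\J$ gives rise to an $E$-valued current $R^E$ whose
annihilator is $\J$.

On a singular variety, even $\dbar(1/f)$ may have the wrong annihilator,
\cite{L1}. In \cite{L2}, L\"ark\"ang found the correct construction. Let
$i:Z\to\Omega\subseteq\C^n$ be a subvariety, let $\J\subseteq\Ok_Z$ be an ideal, and
let $(E,\varphi)$ be a Hermitian resolution of $\Ok_Z/\J$ over $\Ok_\Omega$. His
theorem states that the current
\begin{equation}\label{eqintro}
  R^\J_Z=a\omega_Z-\nabla(V^E\wedge a\omega_Z),\qquad \nabla=\varphi-\dbar,
\end{equation}
on $Z$ has annihilator $\J$ and push-forward $R^E\wedge dz$. Here $\omega_Z$ is the
structure form of $Z$, $a$ is a morphism of resolutions, and $V^E$ is built from the
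minimal inverses of $\varphi$; see Theorem~\ref{thmmain} for the full statement.

The proof in \cite{L2}, which is the only one known to us, starts from the comparison
formula in \cite{L3}. That formula contains an auxiliary residue current, whose
components are identified by an induction on their support and standard extension
properties. In pure dimension the structure form is taken from Andersson and
Samuelsson, \cite{AS}, where its construction relies on an extension theorem of Henkin
and Passare, \cite{HP}. Both the structure form and the induction are then reworked
for varieties with components of different dimensions.

In this article we give a proof which uses neither the comparison formula nor the
results just mentioned from \cite{AS} and \cite{HP}, and which treats all varieties
at once. We first explain the idea in the simplest case.

\subsection{One function on a hypersurface}\label{ssecthyper}

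Let $Z=\{h=0\}$ be a reduced hypersurface, let $f$ be a holomorphic function which is
a non-zero-divisor on $Z$, and let $(E,\varphi)$ be the Koszul complex of $(h,f)$, with
frame $e_1,e_2$. We have
\[
  \nabla\Big(\frac{e_1}{h}\wedge dz\Big)=dz-i_*\mu,\qquad \mu=\pm\omega\otimes e_1,
\]
where $\omega$ is the Poincar\'e residue of $dz/h$. So the $\nabla$-cohomology class of
$dz$ has a representative which lives on $Z$. We now simplify it without leaving $Z$.
On $Z$ we have $\varphi(e_1\wedge e_2)=-fe_1$, so $\mu=\varphi N$ with
$N=\pm(\omega/f)\otimes e_1\wedge e_2$. Hence
\[
  \mu-\nabla N=\pm\dbar\Big(\frac1f\,\omega\Big)\otimes e_1\wedge e_2
\]
is another representative, and it takes values in the last bundle $E_2$. For the
Koszul complex of a complete intersection, Andersson showed that there is only one
Coleff-Herrera current with values in the last bundle that represents this class,
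\cite[Corollary~3.2]{A1}. We have therefore arrived at $R^E\wedge dz$ without computing it.

For a general resolution, $R^E$ has components in several bundles. The right
substitute for taking values in the last one turns out to be that each component is
\emph{orthogonal to the image of $\varphi$}, and we call such currents minimal. A
cohomology class contains at most one minimal pseudomeromorphic current
(Lemma~\ref{lmaunique}), and $\mu\mapsto\mu-\nabla(V^E\wedge\mu)$ makes an almost
semi-meromorphic current minimal within its class (Lemma~\ref{lmaexist}). Taking
$\mu=dz$ on $\Omega$ gives $R^E\wedge dz$. Taking for $\mu$ a Poincar\'e residue on
$\Zreg$ gives the structure form, and taking $\mu=a\omega_Z$ gives \eqref{eqintro}.

The theorem and the formula \eqref{eqintro} are due to L\"ark\"ang; our contribution
is the proof. Andersson's uniqueness theorem is the closest precedent of
Lemma~\ref{lmaunique}, although it is proved differently. Playing the dimension
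principle against the codimension of the singularity subvarieties is a method from
\cite{AW1} and \cite{AW2}, and the last step in our construction of the structure form
is an argument of this kind from \cite{AS} and \cite{L2}. Mapping a Koszul complex
into a resolution in order to compute its residue current is an idea used in \cite{L3}.

Section~\ref{sectprel} collects the general facts that we need. The uniqueness
principle is proved in Section~\ref{sectmin}, and the theorem in
Section~\ref{sectmain}. In Section~\ref{sectsmooth} we check that the construction
reduces to the one in \cite{AW1} when $Z$ is smooth.

\section{Preliminaries}\label{sectprel}

Throughout, $\Omega$ is an open set in $\C^n$, $\Ok=\Ok_\Omega$,
$dz=dz_1\wedge\dots\wedge dz_n$, and ideal sheaves are coherent.

\subsection{Currents on subvarieties}

Let $i:Z\to\Omega$ be a reduced subvariety; we allow $Z=\Omega$. The push-forward
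$i_*$ identifies the currents on $Z$ with those currents in $\Omega$ that vanish on all
test forms with zero pull-back to $\Zreg$. It commutes with $\dbar$ and with
multiplication by smooth forms. A property holds \emph{generically} on $Z$ if it holds
outside a nowhere dense subvariety.

A current on $Z$ is \emph{almost semi-meromorphic} if it is the push-forward, under a
smooth modification $\tilde Z\to Z$, of a principal value current $\alpha/s$. Here $s$
is a generically non-vanishing holomorphic section of a line bundle, and $\alpha$ is a
smooth form with values in that bundle. Since $\tilde Z$ separates the irreducible
components of $Z$, such a current may be prescribed on each component independently.
We use the following, see \cite[Section~2]{AS} and \cite[Section~4.1]{AW3}.
\begin{enumerate}
\item[(A)] An almost semi-meromorphic current is generically a smooth form, and it is
determined by this form. Sums and products of such forms have almost
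semi-meromorphic extensions. In particular, an algebraic identity between almost
semi-meromorphic currents holds as soon as it holds generically.
\end{enumerate}

\subsection{Pseudomeromorphic currents}

An elementary current is a test form times a tensor product of one-variable currents
$1/t_j^{m_j}$ and $\dbar(1/t_j^{m_j})$. A current in $\Omega$ is
\emph{pseudomeromorphic} if it is locally a finite sum of push-forwards of elementary
currents under holomorphic maps; see \cite{AW2}, \cite{AS} and \cite[Section~2]{AW3}.
These currents have the following properties.
\begin{enumerate}
\item[(P1)] They form a sheaf which is closed under $\dbar$ and under multiplication by
smooth forms. It contains $i_*\mu$ for every almost semi-meromorphic current $\mu$ on a
subvariety, \cite[Theorem~1.1]{A2}.
\item[(P2)] (The dimension principle.) A pseudomeromorphic $(*,q)$-current supported on
a subvariety of codimension $>q$ is zero, \cite[Corollary~2.4]{AW2},
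\cite[Proposition~2.3]{AS}.
\item[(P3)] If $T$ is pseudomeromorphic, and $\alpha$ is almost semi-meromorphic in
$\Omega$ and smooth outside a subvariety $A$, then $\alpha\wedge T$ extends across $A$
as a pseudomeromorphic current, \cite[Theorem~4.8]{AW3}.
\end{enumerate}
We use (P3) once, and the case $\alpha=1/h$ would suffice, see Remark~\ref{remcramer}.

\subsection{Hermitian resolutions}\label{ssectres}

A \emph{Hermitian resolution} of $\Ok/\J$ is a complex of Hermitian holomorphic vector
bundles
\[
  0\to E_m\xrightarrow{\varphi_m}\cdots\xrightarrow{\varphi_2}E_1
  \xrightarrow{\varphi_1}E_0=\Ok
\]
whose sheaves of sections resolve $\Ok/\J$. Let $Z^E_k$ be the set where $\varphi_k$ has
less than its generic rank. We need three facts from commutative algebra, see
\cite[Theorem~20.9 and Corollaries~20.12 and~20.14]{Eis}.
\begin{enumerate}
\item[(R1)] For $k\geq1$, $Z^E_{k+1}\subseteq Z^E_k$ and $\codim Z^E_k\geq k$, and the
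complex is pointwise exact at $E_k$ outside $Z^E_k$.
\item[(R2)] If $\Ok_x/\J_x$ has a free resolution of length $p$, then
$x\notin Z^E_{p+1}$.
\item[(R3)] An irreducible germ of codimension $k$ contained in $Z^E_k$ is the variety
of an associated prime of $\Ok/\J$.
\end{enumerate}

We use the sign conventions of \cite{AW1}. Sections of $E_k$ have parity $k$, a map of
odd parity anticommutes with forms of odd degree, and $\nabla=\varphi-\dbar$ satisfies
$\nabla^2=0$. Multiplication by $dz$ from the right commutes with all operators acting
from the left.

Let $\sigma_k:E_{k-1}\to E_k$ be the minimal inverse of $\varphi_k$: it vanishes on
$(\im\varphi_k)^\perp$, and on $\im\varphi_k$ it inverts
$\varphi_k|_{(\ker\varphi_k)^\perp}$. Outside $Z^E_k$ it is smooth, and
\begin{equation}\label{eqsigma}
  \sigma_k\varphi_k\sigma_k=\sigma_k,\qquad \sigma_{k+1}\sigma_k=0,\qquad
  \sigma_k\varphi_k+\varphi_{k+1}\sigma_{k+1}=I_{E_k}.
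\end{equation}
Since $\sigma_k$ is odd, Leibniz' rule shows that for any current $T$ outside $Z^E_k$,
\begin{equation}\label{eqleibniz}
  \sigma_kT=0\quad\Longrightarrow\quad(\dbar\sigma_k)T=\sigma_k\dbar T.
\end{equation}
In the same way, $(\dbar\sigma_{k+1})\sigma_k=\sigma_{k+1}\dbar\sigma_k$.

\subsection{The currents $V^E$ and $R^E$}\label{ssectV}

The next lemma is standard, cf.\ \cite{AW1} and \cite{AS}.

\begin{lma}\label{lmaasm}
Let $Y\not\subseteq Z^E_k$ be an irreducible subvariety of $\Omega$. There is a smooth
modification $\pi:\tilde Y\to Y$ on which $\im\pi^*\varphi_k$ extends to a holomorphic
subbundle $S$ of $\pi^*E_{k-1}$. The pull-backs of $\sigma_k$ and $\dbar\sigma_k$ to
$Y\setminus Z^E_k$ have almost semi-meromorphic extensions to $Y$.
\end{lma}

\begin{proof}
The kernel and the image of $\varphi_k$ define meromorphic maps from $Y$ to Grassmann
bundles. By Hironaka's theorem these maps become holomorphic on some $\tilde Y$, where
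they define subbundles $S'$ and $S$. The map $g:\pi^*E_k/S'\to S$ induced by $\varphi_k$
is generically invertible. Let $\alpha$ be the composition of the orthogonal projection
onto $S$, the adjugate of $g$, and the isomorphism $\pi^*E_k/S'\to(S')^\perp$. Then
$\alpha$ is smooth, and generically $\pi^*\sigma_k=\alpha/\det g$ and
$\pi^*\dbar\sigma_k=\dbar\alpha/\det g$.
\end{proof}

Let $Z\subseteq\Omega$ be any subvariety. By (R1), an irreducible component $Y$ of $Z$
of codimension $p$ is not contained in $Z^E_{p+1}$. Generically on $Y$ we can thus put
\begin{equation}\label{eqnu}
  \nu=\sum_{k>l\geq p}\sigma_k\,\dbar\sigma_{k-1}\cdots\dbar\sigma_{l+1},
\end{equation}
where the term with $k=l+1$ is $\sigma_{l+1}$. This is the form $\nu$ of \cite{L2}. By
Lemma~\ref{lmaasm} and (A), it has an almost semi-meromorphic extension $V^E$ to $Z$.

For $Z=\Omega$ we have $p=0$, and $V^E$ is the current $U^E$ of \cite{AW1}. The
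Andersson-Wulcan current $R^E$ is defined by
\begin{equation}\label{eqRdef}
  R^E\wedge dz=dz-\nabla(U^E\wedge dz),
\end{equation}
where $dz$ is regarded as a form with values in $E_0$.

\section{Minimal currents}\label{sectmin}

Fix a Hermitian resolution $(E,\varphi)$ of $\Ok/\J$. Let $\Lc^r$ be the sheaf of
pseudomeromorphic currents $T=\sum_kT_k$ in $\Omega$ such that $T_k$ takes values in $E_k$
and has bidegree $(n,k+r)$. Then $\nabla$ maps $\Lc^r$ to $\Lc^{r+1}$. For
$T,T'\in\Lc^0$ we write $T\sim T'$ if locally $T-T'=\nabla W$ with $W\in\Lc^{-1}$. For
example, $R^E\wedge dz\sim dz$. Also,
\begin{equation}\label{eqtrivial}
  g\,dz\sim0\quad\text{if } g\in\J,
\end{equation}
since $g\,dz=\nabla(\xi\wedge dz)$ when $g=\varphi_1\xi$ with $\xi$ holomorphic.

\begin{df}
A current $T\in\Lc^0$ is \emph{minimal} if $\sigma_kT_{k-1}=0$ outside $Z^E_k$ for all
$k\geq1$.
\end{df}

\begin{lma}\label{lmaunique}
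If $T$ is minimal and $T\sim0$, then $T=0$.
\end{lma}

\begin{proof}
Locally $T=\nabla W$ with $W\in\Lc^{-1}$, and $W_0=0$ for degree reasons. Suppose that
$W_j=0$ for all $j<k$, where $k\geq1$. Then $T_{k-1}=\varphi_kW_k$, so by
\eqref{eqsigma} and minimality,
\[
  W_k=\sigma_kT_{k-1}+\varphi_{k+1}\sigma_{k+1}W_k=\varphi_{k+1}\sigma_{k+1}W_k
  \quad\text{outside } Z^E_k.
\]
By (P3), $\sigma_{k+1}W_k$ extends to an $E_{k+1}$-valued current $X\in\Lc^{-2}$. The
current $W_k-\varphi_{k+1}X$ has bidegree $(n,k-1)$ and support in $Z^E_k$, so it
vanishes by (R1) and (P2). If we replace $W$ by $W-\nabla X$, we therefore still have
$T=\nabla W$, and now $W_j=0$ for all $j\leq k$. After finitely many steps, $W=0$.
\end{proof}

\begin{remark}\label{remcramer}
One can find $X$ using only multiplication by $1/h$ for holomorphic $h$, which was
defined on pseudomeromorphic currents in \cite{AW2} and does not increase supports. Let
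$h$ be a minor of $\varphi_{k+1}$ of size equal to its generic rank. By Cramer's rule we
can subtract from $W_k$ a current $\varphi_{k+1}X$ so that the remainder is supported in
$\{h=0\}\cup Z^E_k$. Once this has been done for each such minor in turn, the remainder
is supported in $Z^E_k$.
\end{remark}

\begin{lma}\label{lmaexist}
Let $i:Z\to\Omega$ be a subvariety, and let $\mu$ be an $E$-valued almost
semi-meromorphic current on $Z$ with $i_*\mu\in\Lc^0$. Then
$T=i_*\big(\mu-\nabla(V^E\wedge\mu)\big)$ is minimal, and $T\sim i_*\mu$.
\end{lma}

\begin{proof}
Let $N=V^E\wedge\mu$. Then $i_*N\in\Lc^{-1}$ by (A) and (P1), so $T\sim i_*\mu$. We claim
that on $Z\setminus Z^E_k$,
\begin{equation}\label{eqN}
  \sigma_kN_{k-1}=0,\qquad N_k=\sigma_k\mu_{k-1}+(\dbar\sigma_k)N_{k-1}.
\end{equation}
By (A) it suffices to check this generically on a component of $Z$, say of codimension
$p$. There $\mu_l$ has bidegree $(n-p,l-p)$, and
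\[
  N_k=\sum_{p\leq l<k}\sigma_k\,\dbar\sigma_{k-1}\cdots\dbar\sigma_{l+1}\,\mu_l.
\]
If $k\leq p$, then $\mu_{k-1}$, $N_{k-1}$ and $N_k$ all vanish. If $k>p$, then
\eqref{eqN} follows from $\sigma_k\sigma_{k-1}=0$ and
$\sigma_k\dbar\sigma_{k-1}=(\dbar\sigma_k)\sigma_{k-1}$. This proves the claim.

By \eqref{eqN} and \eqref{eqleibniz}, $N_k=\sigma_k(\mu_{k-1}+\dbar N_{k-1})$ as currents
on $Z\setminus Z^E_k$. Outside $Z^E_k$ we thus get
\[
  T_{k-1}=i_*(\mu_{k-1}+\dbar N_{k-1}-\varphi_kN_k)
         =(I-\varphi_k\sigma_k)\,i_*(\mu_{k-1}+\dbar N_{k-1}),
\]
and $\sigma_k(I-\varphi_k\sigma_k)=0$.
\end{proof}

\begin{prop}\label{propkey}
The current $R^E\wedge dz$ is the unique minimal current $T$ with $T\sim dz$. If $\mu$ is
as in Lemma~\ref{lmaexist} and $i_*\mu\sim dz$, then
\[
  R^E\wedge dz=i_*\big(\mu-\nabla(V^E\wedge\mu)\big).
\]
\end{prop}

\begin{proof}
Lemma~\ref{lmaexist} with $Z=\Omega$ and $\mu=dz$ shows that \eqref{eqRdef} is minimal.
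Uniqueness follows from Lemma~\ref{lmaunique}, and the formula then follows from
Lemma~\ref{lmaexist}.
\end{proof}

We record two consequences, both known from \cite{AW1}. Write $R=R^E\wedge dz$. Since
$R$ is minimal and $\nabla R=0$, \eqref{eqsigma} and \eqref{eqleibniz} give, for
$k\geq1$,
\begin{equation}\label{eqrec}
  R_k=\sigma_k\varphi_kR_k=\sigma_k\dbar R_{k-1}=(\dbar\sigma_k)R_{k-1}
  \quad\text{outside } Z^E_k.
\end{equation}
The second consequence is the duality theorem. The converse part of its proof is the
argument of \cite{AW1}.

\begin{cor}\label{cordual}
We have $\ann_{\Ok}R^E=\J$. In particular, $R^E$ is supported on the zero set of $\J$.
\end{cor}

\begin{proof}
Let $g$ be a holomorphic germ. Then $gR$ is minimal and $gR\sim g\,dz$. If $g\in\J$,
then $gR=0$ by \eqref{eqtrivial} and Lemma~\ref{lmaunique}. Conversely, if $gR=0$, then
$g\,dz=\nabla W$ with $W\in\Lc^{-1}$. The top component $W_k$ of $W$ is $\dbar$-closed. If
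$k\geq2$, we solve $\dbar X=W_k$ locally with a current $X$ and replace $W$ by
$W+\nabla X$, which lowers $k$. In the end $W=W_1$ is a $\dbar$-closed $(n,0)$-current,
hence holomorphic, and $g\,dz=\varphi_1W_1$. Thus $g\in\J$.
\end{proof}

\section{Prescribed annihilators on arbitrary varieties}\label{sectmain}

Let $i:Z\to\Omega$ be a subvariety, whose components may have different dimensions, and
let $(F,\psi)$ be a Hermitian resolution of $\Ok/\I_Z$. The following result is
\cite[Proposition~3.3]{AS} in pure dimension and \cite[Proposition~5.2]{L2} in general.
We prove it after the main theorem.

\begin{prop}\label{propomega}
There is an $F$-valued almost semi-meromorphic current $\omega_Z$ on $Z$, the
\emph{structure form}, such that $i_*\omega_Z=R^F\wedge dz$.
\end{prop}

Let $\J\subseteq\Ok_Z$ be an ideal and let $\Jt\supseteq\I_Z$ be its inverse image in
$\Ok$. Let $(E,\varphi)$ be a Hermitian resolution of $\Ok/\Jt$, and let
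$a:(F,\psi)\to(E,\varphi)$ be a morphism of complexes which induces the natural
surjection $\Ok/\I_Z\to\Ok/\Jt$. Such $F$, $E$ and $a$ exist near every point. We can now
prove \cite[Theorems~3.2 and~5.3]{L2}.

\begin{thm}[L\"ark\"ang]\label{thmmain}
The form $\nu$ in \eqref{eqnu} extends to an almost semi-meromorphic current $V^E$ on $Z$,
and the current
\[
  R^\J_Z:=a\omega_Z-\nabla(V^E\wedge a\omega_Z)
\]
on $Z$ satisfies
\[
  i_*R^\J_Z=R^E\wedge dz\qquad\text{and}\qquad\ann_{\Ok_Z}R^\J_Z=\J.
\]
\end{thm}

\begin{proof}
The extension $V^E$ was obtained in Section~\ref{ssectV}. The morphism $a$ commutes with
$\nabla$, and $a_0-1\in\Jt$. By Proposition~\ref{propomega}, \eqref{eqRdef} and
\eqref{eqtrivial},
\[
  i_*(a\omega_Z)=aR^F\wedge dz=a_0\,dz-\nabla(aU^F\wedge dz)\sim dz.
\]
Proposition~\ref{propkey} with $\mu=a\omega_Z$ now gives $i_*R^\J_Z=R^E\wedge dz$. Since
$i_*$ is injective, Corollary~\ref{cordual} shows that the annihilator of $R^\J_Z$ in
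$\Ok_Z$ is $\Jt/\I_Z=\J$.
\end{proof}

It remains to construct the structure form. We compute $R^F\wedge dz$ at the regular
points by means of Proposition~\ref{propkey}, read off from the result that it extends,
and check that no current is left over on $\Zsing$.

\begin{proof}[Proof of Proposition~\ref{propomega}]
In this proof $\sigma_k$ and $\sim$ refer to $F$, and $R=R^F\wedge dz$.

\smallskip
\emph{Step 1: the regular part.}
Let $Y$ be an irreducible component of $Z$, of codimension $p$, and let $x\in Y$. Near
$x$, let $f_1,\dots,f_p$ be generic linear combinations of generators of $\I_Z$. Then
$df:=df_1\wedge\dots\wedge df_p$ is non-zero generically on $Y$ near $x$, and also at $x$
if $x\in\Zreg$. The equation $df\wedge\gamma=dz$ defines a meromorphic $(n-p,0)$-form
$\gamma$ on $Y$ near $x$, the Poincar\'e residue. Explicitly,
$\gamma=\pm dz''/\det(\partial f/\partial z')$ for any splitting $z=(z',z'')$ for which the
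determinant is non-zero.

Let $(K,\delta)$ be the Koszul complex of $f$, with frame $e_1,\dots,e_p$, and put
$e=e_1\wedge\dots\wedge e_p$. Since $K$ is free, $F$ is exact and $f_j\in\I_Z$, there is a
morphism of complexes $b:K\to F$ near $x$ with $b_0=1$.

Consider a point $y\in Y\cap\Zreg$ near $x$ at which $df\neq0$. Near $y$, the $f_j$ are
part of a coordinate system and $Z=\{f=0\}$. Put $v_j=e_j/f_j$ and, as in
\cite[Section~3]{A1},
\[
  v=\sum_{j=1}^p v_j\wedge\dbar v_{j-1}\wedge\dots\wedge\dbar v_1.
\]
These are tensor products of one-variable currents, so $v$ is pseudomeromorphic. We have
$(\delta-\dbar)v_j=1-\dbar v_j$, so the sum telescopes:
$(\delta-\dbar)v=1-\dbar v_p\wedge\dots\wedge\dbar v_1$. Multiply by $dz=df\wedge\gamma$,
use that $\dbar(1/f_j)\wedge df_j=2\pi i[f_j=0]$, and apply $b$. This gives
\[
  \nabla(bv\wedge dz)=dz-i_*\mu,\qquad \mu:=c\,\gamma\otimes b_p(e),
\]
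where $c=\pm(2\pi i)^p$ depends only on $n$ and $p$. Note that $\mu$ is meromorphic on $Y$
near $x$, and holomorphic near $y$.

By Proposition~\ref{propkey}, $R=i_*\omega$ near $y$, where
$\omega=\mu-\nabla(V^F\wedge\mu)$. Since $K$ resolves $\Ok/\I_Z$ near $y$, (R2) shows that
$y\notin Z^F_{p+1}$. Hence $\omega$ is smooth near $y$, and
\begin{equation}\label{eqomegap}
  \omega_p=(I-\psi_{p+1}\sigma_{p+1})\mu,
\end{equation}
which is the orthogonal projection of $\mu$ onto $(\im\psi_{p+1})^\perp$. When
$x\in\Zreg$ we may take $y=x$. As $i_*$ is injective, the local forms $\omega$ therefore
patch to a smooth form on $\Zreg$. By Corollary~\ref{cordual} $R$ is supported on $Z$, so
$R=i_*\omega$ in $\Omega\setminus\Zsing$.

\smallskip
\emph{Step 2: the extension.}
On $Y\cap\Zreg$ we have $\omega_k=0$ for $k<p$, and by \eqref{eqrec},
$\omega_k=\dbar\sigma_k\cdots\dbar\sigma_{p+1}\,\omega_p$ for $k>p$. In view of
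Lemma~\ref{lmaasm} and (A), $\omega$ has an almost semi-meromorphic extension to $Y$
provided that $\omega_p$ has one.

Take $\pi:\tilde Y\to Y$ and $S\subseteq\pi^*F_p$ as in Lemma~\ref{lmaasm} for
$\psi_{p+1}$, and let $\vartheta$ be the class of $\pi^*\omega_p$ in $\pi^*F_p/S$. By
\eqref{eqomegap}, over a neighbourhood of any $x\in Y$ it agrees generically with the
class of $\pi^*\mu$. So $\vartheta$ is a meromorphic form on the manifold $\tilde Y$, and
hence a holomorphic form divided by a section of a line bundle. By \eqref{eqomegap}
again, $\pi^*\omega_p$ is the image of $\vartheta$ under the smooth isomorphism
$\pi^*F_p/S\to S^\perp$. It is thus of the form $\alpha/s$, as required. Doing this for
each $Y$, we obtain an almost semi-meromorphic current $\omega_Z$ on $Z$, which by (A)
equals $\omega$ on $\Zreg$.

\smallskip
\emph{Step 3: the singular part.}
The current $D=R-i_*\omega_Z\in\Lc^0$ is supported in $\Zsing$, so $D_0=0$ by (P2).
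Suppose that $D_{k-1}=0$. The identity $(\omega_Z)_k=(\dbar\sigma_k)(\omega_Z)_{k-1}$ holds
on $\Zreg\setminus Z^F_k$ by \eqref{eqrec}, and so on $Z\setminus Z^F_k$ by (A). Hence
$D_k=(\dbar\sigma_k)D_{k-1}=0$ outside $Z^F_k$, and $D_k$ is supported in
$Z^F_k\cap\Zsing$. Since $\I_Z$ is radical, (R3) says that an irreducible germ of
codimension $k$ in $Z^F_k$ is a local component of $Z$, so it does not lie in $\Zsing$.
Together with (R1), this gives $\codim(Z^F_k\cap\Zsing)>k$. Thus $D_k=0$ by (P2), and by
induction $D=0$.
\end{proof}

\section{The smooth case}\label{sectsmooth}

We finish by noting that \cite[Proposition~4.1]{L2} can be read off from the formula for
$R^\J_Z$. Let $Z=\{w=0\}$ in a product domain in $\C^{n-p}_\zeta\times\C^p_w$, and let
$(G,\eta)$ be a Hermitian resolution of $\Ok_Z/\J$ on the manifold $Z$, pulled back to
$\Omega$. Let $F$ be the Koszul complex of $w$, with the trivial metric. Since $\Ok$ is
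flat over $\Ok_Z$ and $w$ is a regular sequence on $\Ok/\J\Ok$, the complex
$E=G\otimes F$ resolves $\Ok/\Jt$. We give it the product metric and take
$a(\xi)=1\otimes\xi$.

By \eqref{eqomegap}, $\omega_Z=c\,d\zeta\otimes e$ with $c=\pm(2\pi i)^p$. The Koszul
differential vanishes along $Z$, so there $\varphi=\eta\otimes I$, and consequently
$\sigma^E=\sigma^G\otimes I$. Hence
$V^E\wedge a\omega_Z=c\,(U^G\wedge d\zeta)\otimes e$, and
\[
  R^\J_Z=c\,\big(d\zeta-\nabla(U^G\wedge d\zeta)\big)\otimes e
        =c\,(R^G\wedge d\zeta)\otimes e.
\]
Up to a constant factor, $R^\J_Z$ is thus the Andersson-Wulcan current of $\J$ on $Z$.

\end{document}
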